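# A short proof of the pebbling threshold spectrum theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moews proved that the pebbling thresholds of sequences of connected graphs fill exactly the range from $\sqrt n$ to $n2^{\sqrt{2\log_2 n}}/\sqrt{\log_2 n}$, and he determined the threshold of paths. We give a short, elementary and self-contained proof of these results, including the existence of thresholds and the sharp leading constants. The whole range is realized by a single one-parameter family of trees.

## 1. Introduction

A *configuration* places a nonnegative integer number of pebbles on each vertex of a graph. A *move* removes two pebbles from a vertex and adds one to a neighbour. A vertex is *reachable* if some sequence of moves, possibly empty, leaves a pebble on it. A configuration is *solvable* if every vertex is reachable.

Let $u_G(s)$ be the proportion of configurations of $s$ indistinguishable pebbles on $G$ that are solvable. Consider graphs $G_i$ with strictly increasing orders $n_i$. A positive function $t$ is a *threshold* for this sequence if $u_{G_i}(s_i)\to0$ whenever $s_i/t(n_i)\to0$, and $u_{G_i}(s_i)\to1$ whenever $s_i/t(n_i)\to\infty$. Write $\lg=\log_2$ and
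$$
U(n)=\frac{n\,2^{\sqrt{2\lg n}}}{\sqrt{\lg n}},\qquad
V(n)=\frac{n\,2^{\sqrt{\lg n}}}{\sqrt{\lg n}},\qquad
\varepsilon=\frac{(\lg\lg n)^2}{\sqrt{\lg n}}.
$$

**Theorem 1 (Moews [6]).** *Every sequence of connected graphs with strictly increasing orders has a threshold that is $\Omega(\sqrt n)$ and $O(U(n))$. Every positive function that is $\Omega(\sqrt n)$ and $O(U(n))$ is a threshold for some sequence of connected graphs of orders $1,2,3,\dots$. The paths $P_n$ have threshold $V(n)$.*

As in [6], the quantitative statement uses the *geometric model of density $\alpha>0$*. In this model the numbers of pebbles $Z(v)$ are independent, with
$$
\mathbb P(Z(v)=j)=p(1-p)^j\quad(j\ge0),\qquad p=\frac1{1+\alpha}.
$$
Each has mean $\alpha$ and variance $\alpha+\alpha^2$. The letters $p$ and $\alpha$ are always related in this way. For a connected graph $G$ of order $n$, let $f(\alpha)$ be the probability that $Z$ is solvable. Define $\tau=\tau(G)$ by $f(\tau/n)=1/2$. Lemma 3 below shows that $\tau$ exists and is unique.

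**Theorem 2.** *Along any sequence of connected graphs with strictly increasing orders, $\tau$ is a threshold. Moreover, the following hold for all sufficiently large $n$, with absolute implied constants.*

**(a)** *Every connected graph $G$ of order $n$ satisfies $\tau(G)\ge\sqrt{n\ln2}$ and*
$$\min\{s:u_G(s)\ge1/2\}=(1+O(n^{-1/8}))\,\tau(G).$$

**(b)** $\tau(P_n)=(e+O(\varepsilon))\,V(n)$.

**(c)** *The maximum of $\tau(G)$ over connected graphs of order $n$ is $(e/2+O(\varepsilon))\,U(n)$.*

**(d)** *For every $t\in[\sqrt n,U(n)]$ there is a tree $T$ of order $n$ with $t/4\le\tau(T)\le64t$.*

Theorem 1 follows, because being a threshold is unaffected by a factor bounded away from $0$ and $\infty$. For its second assertion, apply (d) to the point of $[\sqrt n,U(n)]$ nearest to $t(n)$, and choose arbitrary trees for small $n$.

### Previous work

Pebbling thresholds were introduced by Czygrinow, Eaton, Hurlbert and Kayll [3]. Bekmetjev, Brightwell, Czygrinow and Hurlbert [1] proved that they exist. Czygrinow and Hurlbert [4] realized the range from $\sqrt n$ to $n$ by attaching a path to a star. Bounds for paths were given in [1, 3, 4, 8].

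Moews [6] proved Theorem 1. He also obtained the constants in (b) and (c), with error $O((\log n)^{-1/4})$. I know of no other proof of the full spectrum theorem.

Bushaw and Kettle [2] found the order of the threshold for grids of fixed dimension, including paths, by counting lattice points in simplices and using second moments. They also sketch a sharp result for paths based on Mahler's partition asymptotics. (The constant displayed in their arXiv version differs from Moews's; ours agrees with Moews's.) Fairfax-Ball [5] recently used de Bruijn's partition asymptotics for a related stacking problem on paths.

### What is new

The contribution is the proof, which replaces each of the four main components of [6].

1. **The probability estimate.** Moews analyses a sum of exponential variables using an explicit series, complex analysis and theta functions. Lemma 4 gets all that is needed from Markov's and Jensen's inequalities. It uses no partition asymptotics.
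2. **Existence of thresholds and comparison of the models.** Shadow inequalities for multisets, and the existence theorem of [1], are replaced by the Moore–Shannon inequality for coin tosses [7]. We include its two-line proof.
3. **The universal upper bound.** A neighbourhood-growth argument and a large-deviation bound are replaced by the observation that one large pile reaches every vertex of small eccentricity.
4. **The spectrum.** Moews tunes both the number and the length of paths attached to a clique, and analyses two regimes separately. We always put about half the vertices into such paths and tune only their length. One short calculation then covers the whole range.

As by-products, the examples are trees and the error terms are smaller. The auxiliary results of [6] on shadows, theta functions and its particular graphs are neither used nor reproved.

Several ideas are retained from [6]: the geometric model, its coupling with exponential variables, the use of many path ends, and the potential in Lemma 6, which has a precursor in [4]. Simplex volumes appear in this context in [2].

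## 2. The two models

Throughout, $G$ is connected of order $n\ge2$.

**Lemma 3.** *The function $f$ is continuous with values in $(0,1)$, and $f(\alpha)/\bigl(\alpha(1-f(\alpha))\bigr)$ is nondecreasing. Consequently $f$ increases strictly from $0$ to $1$, and*
$$
f(K\tau/n)\ge\frac K{K+1}\quad(K\ge1),\qquad
f(K\tau/n)\le\frac K{K+1}\quad(0<K\le1).\tag{1}
$$

*Proof.* Let $F(\rho)$ be the probability of an increasing event determined by finitely many independent coins, each showing heads with probability $\rho$. The Moore–Shannon inequality states that
$$F(1-F)\le\rho(1-\rho)F'.$$
It is trivial with no coins. In general, condition on the last coin to write $F=\rho F_1+(1-\rho)F_0$, where $0\le F_1-F_0\le1$. By induction,
$$
\begin{aligned}
F(1-F)&=\rho F_1(1-F_1)+(1-\rho)F_0(1-F_0)+\rho(1-\rho)(F_1-F_0)^2\\
&\le\rho(1-\rho)\bigl(\rho F_1'+(1-\rho)F_0'+F_1-F_0\bigr)=\rho(1-\rho)F'.
\end{aligned}
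$$

Now give each vertex a row of $2^n$ coins, with $\rho=1-p$. The length of the initial run of heads has the law of $\min(Z(v),2^n)$. This truncation does not affect solvability, since a pile of $2^n$ pebbles reaches every vertex. Thus $f(\alpha)=F(\rho)$ for an increasing event, where $F$ is a polynomial with $0<F<1$ on $(0,1)$. The inequality says that
$$\ln\frac F{1-F}-\ln\frac\rho{1-\rho}$$
has nonnegative derivative. Since $\rho/(1-\rho)=\alpha$, the lemma follows. ∎

We will often count pairs of pebbles. Since $\mathbb P(\lfloor Z(v)/2\rfloor\ge j)=(1-p)^{2j}$, the variable $\lfloor Z(v)/2\rfloor$ is geometric with mean
$$\Phi(\alpha)=\frac{\alpha^2}{1+2\alpha}.$$
The ratio $\Phi(\alpha)/\alpha$ is increasing and at most $1/2$. Put
$$N=\sum_v\lfloor Z(v)/2\rfloor,\qquad\text{so that}\qquad \mathbb EN=n\Phi(\alpha).$$

**Proof of (a), and that $\tau$ is a threshold.** Take $\alpha=\sqrt{(\ln2)/n}$. The probability that no move is possible is
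$$\mathbb P(N=0)=(1+\Phi(\alpha))^{-n}\ge e^{-n\Phi(\alpha)}=2^{-1/(1+2\alpha)}=\tfrac12+\Theta(\alpha).$$
The probability that every vertex is occupied is at most $\alpha^n=o(\alpha)$. Hence $f(\alpha)<1/2$ for large $n$, and so $\tau\ge\sqrt{n\ln2}$.

Next, $u=u_G$ is nondecreasing, by the Pólya urn coupling. Given a uniform configuration $D$ of $s$ pebbles, add a pebble at $v$ with probability $(D(v)+1)/(s+n)$. Each configuration $D'$ of size $s+1$ arises with probability proportional to $\sum_vD'(v)=s+1$, so the result is again uniform.

At density $t/n$, the total number $M$ of pebbles has mean $t$ and variance $t+t^2/n$. Given $M$, the configuration is uniform, so $f(t/n)=\mathbb E\,u(M)$. For $0<\delta<1$, monotonicity of $u$ and Chebyshev's inequality give
$$
\begin{aligned}
u(s)&\le f(t/n)+\delta^{-2}(1/t+1/n)&&\text{if }s\le(1-\delta)t,\\
u(s)&\ge f(t/n)-\delta^{-2}(1/t+1/n)&&\text{if }s\ge(1+\delta)t.
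\end{aligned}\tag{2}
$$

Take $\delta=1/2$ and $t=K\tau$ with $K$ fixed. The error term in (2) tends to zero as $n\to\infty$. Since $K$ can be arbitrarily small or large, (1) shows that $\tau$ is a threshold.

Finally, take $\delta=n^{-1/8}$ and $t=(1\pm\delta)\tau$. By (1), $\pm(f(t/n)-1/2)\ge\delta/6$, while the error term in (2) is $O(n^{-1/4})=o(\delta)$. So the least $s$ with $u(s)\ge1/2$ lies between $(1-\delta)^2\tau$ and $(1+\delta)^2\tau+1$. ∎

## 3. The probability estimate

For a large real number $k$, put
$$p_k=\frac{k}{e\,2^k},\qquad q_k=2^{-k(k-1)/2},\qquad m=\lceil k\rceil.$$

**Lemma 4.** *There is an absolute constant $k_0$ such that the following hold for $k\ge k_0$. Let $Z_1,Z_2,\dots$ be independent geometric variables with $\mathbb P(Z_i=0)=p$.*

*(i) If $p=p_k$, then $\displaystyle\mathbb P\Bigl(\sum_{i=1}^m2^{-i}Z_i<1\Bigr)\le2^{2(\lg k)^2}q_k$.*

*(ii) For every $p\in(0,1)$, $\displaystyle\mathbb P\Bigl(\sum_{i\ge1}2^{-i}Z_i\le\frac{p_k}p\Bigr)\ge\frac{q_k}k$.*

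*Proof.* Both bounds come from the product
$$A=\prod_{i=1}^m2^{i-k}=q_k\,2^{(m-k)(m-k+1)/2}\in[q_k,2q_k].$$

(i) For $\theta>0$ we have $\mathbb Ee^{-\theta Z_i}\le p/(1-e^{-\theta})\le(p/\theta)(1+\theta)$. By Markov's inequality, the probability is at most
$$
e^k\prod_{i=1}^m\mathbb Ee^{-k2^{-i}Z_i}\le e^{k-m}A\prod_{i=1}^m(1+k2^{-i}).
$$
In the last product, each of the first $\lceil\lg k\rceil$ factors is at most $k$, and the remaining factors have product at most $e$. This gives the bound $2e\,k^{\lceil\lg k\rceil}q_k$, which suffices for large $k$.

(ii) Realize $Z_i$ as $\lfloor W_i/\lambda\rfloor$, where the $W_i$ are independent exponential variables of mean $1$ and $\lambda=-\ln(1-p)\ge p$. Put
$$r_i=2^ip_k=(k/e)\,2^{i-k},\qquad X_i=W_i/r_i.$$
Then $2^{-i}Z_i\le(p_k/p)X_i$, so it suffices to show that $\mathbb P(\sum_{i\ge1}X_i\le1)\ge q_k/k$.

The tail $\sum_{i>m}X_i$ has mean at most $e/k$. It is therefore at most $6/k$ with probability at least $1/2$.

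The vector $(X_1,\dots,X_m)$ has density $(\prod r_i)\exp(-\sum r_ix_i)$. Let $b=1-6/k$. The simplex $\{x\in\mathbb R_{\ge0}^m:\sum x_i\le b\}$ has volume $b^m/m!$, and each coordinate has average $b/(m+1)\le1/k$ on it. Since $\sum_{i\le m}r_i\le2k$, the average of $\sum r_ix_i$ on the simplex is at most $2$. Jensen's inequality gives
$$
\mathbb P\Bigl(\sum_{i\le m}X_i\le b\Bigr)
\ge e^{-2}\frac{b^m}{m!}\prod_{i\le m}r_i
=e^{-2}\frac{((k-6)/e)^m}{m!}A
\ge\frac{(1-7/m)^m}{e^3\sqrt m}\,q_k,
$$
where we used $m!\le e\sqrt m\,(m/e)^m$. For large $k$ this is at least $2q_k/k$. The tail is independent of $X_1,\dots,X_m$, so (ii) follows. ∎

## 4. Unreachable vertices

The *weight* of a path $v_0v_1\dots v_\ell$ starting at $v_0$ is $\sum_{i=1}^\ell2^{-i}Z(v_i)$. Its *length* is $\ell$. In this section $d\in\{1,2\}$ and $k\ge k_0$.

**Lemma 5.** *Suppose that $d$ paths of length $m=\lceil k\rceil$ start at $v$ and are otherwise disjoint. If $p=p_k$, then $v$ is unreachable with probability at most*
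$$B_d^+(k):=p_k\bigl(2^{2(\lg k)^2}q_k\bigr)^d.$$

*Proof.* Suppose that $v$ is unreachable, so that in particular $Z(v)=0$. On each path, move pebbles towards $v$ for as long as possible. No pebble arrives at $v$, so the weight is unchanged. At the end each vertex of the path holds at most one pebble, so the weight is less than $1$. Now use independence and Lemma 4(i). ∎

For a bound in the other direction, call a path an *arm* if its interior vertices have degree $2$ in $G$. A *$(d,\ell)$-site* consists of a vertex of degree $d$ in $G$, called its *root*, together with $d$ arms of length $\ell\ge1$ that start at the root and are otherwise disjoint.

**Lemma 6.** *Suppose that $G$ contains $g$ vertex-disjoint $(d,\ell)$-sites. If $0<\delta<1$ and $p\ge p_k/(1-\delta)$, then*
$$
f(\alpha)\le\frac{n\Phi(\alpha)}{\delta\,2^\ell}+\exp\bigl(-gB_d^-(k)\bigr),
\qquad\text{where }B_d^-(k):=p_k(q_k/k)^d.
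$$

*Proof.* Call a site *bad* if its root is empty and each of its arms has weight at most $1-\delta$. By Lemma 4(ii), each site is bad with probability at least $B_d^-(k)$, independently of the others. By Markov's inequality, $\mathbb P(N\ge\delta2^\ell)\le n\Phi(\alpha)/(\delta2^\ell)$. It therefore suffices to show that the root $v_0$ of a bad site is unreachable when $N<\delta2^\ell$.

For each arm $v_0v_1\dots v_\ell$ of the site, consider the potential
$$
\Psi=\sum_{i=1}^\ell2^{-i}Z(v_i)+2^{-\ell}\sum_{x\notin\{v_1,\dots,v_\ell\}}\lfloor Z(x)/2\rfloor
$$
of the current configuration. Initially $\Psi<1$. No move that avoids $v_0$ can increase $\Psi$:

- A move from $v_i$ loses $2^{1-i}$ and gains at most $2^{1-i}$.
- A move from outside the arm loses $2^{-\ell}$. It lands outside the arm or on $v_\ell$, so it gains at most $2^{-\ell}$.

Thus, until a pebble first arrives at $v_0$, no neighbour of $v_0$ holds two pebbles. So no pebble ever arrives. ∎

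**Choice of $k$.** We need $p_kq_k^d$ to be close to $1/n$. Since
$$p_kq_k=(k/e)\,2^{-k(k+1)/2},\qquad p_kq_k^2=(k/e)\,2^{-k^2},$$
we set
$$k_1^\pm=\sqrt{2\lg n}-\tfrac12\pm\varepsilon,\qquad k_2^\pm=\sqrt{\lg n}\pm\varepsilon.$$
Write $\Lambda=(\lg\lg n)^2$. For $k=k_1^\pm$ we have $k(k+1)/2=\lg n\pm\sqrt2\,\Lambda+O(1)$. For $k=k_2^\pm$ we have $k^2=\lg n\pm2\Lambda+O(1)$. In all four cases $2(\lg k)^2=(\frac12+o(1))\Lambda$. Hence, for $d=1,2$,
$$
n\,B_d^+(k_d^+)\to0,\qquad \frac n{\lg n}\,B_d^-(k_d^-)\to\infty.\tag{3}
$$
Also, if $p=p_k$ or $p=p_k/(1-1/k)$, then
$$
n\alpha=(1+O(1/k))\frac{en2^k}{k}=
\begin{cases}
(e/2+O(\varepsilon))\,U(n)&\text{for }k=k_1^\pm,\\
(e+O(\varepsilon))\,V(n)&\text{for }k=k_2^\pm.
\end{cases}\tag{4}
$$

## 5. Proof of (b), (c) and (d)

### Paths

Take $k=k_2^+$ and $p=p_k$. The first $m$ and last $m$ vertices of $P_n$ are all occupied with probability at least $1-2mp_k=1-o(1)$. Lemma 5 applies with $d=2$ to every other vertex. By (3) and a union bound, $f(\alpha)\to1$.

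Now take $k=k_2^-$, $\delta=1/k$, $p=p_k/(1-\delta)$ and $\ell=\lfloor2\lg n\rfloor$. The path contains $\lfloor n/(2\ell+1)\rfloor$ disjoint $(2,\ell)$-sites. Since $\alpha=n^{o(1)}$, the first term in Lemma 6 is $n^{-1+o(1)}$. The second tends to zero by (3). So $f(\alpha)\to0$.

By (4), this proves (b). ∎

### The upper bound for all connected graphs

Take $k=k_1^+$ and $p=p_k$. Each vertex independently holds at least $2^m$ pebbles with probability
$$(1-p_k)^{2^m}\ge e^{-2p_k2^m}\ge e^{-2k}=n^{-o(1)}.$$
So with probability $1-o(1)$ some vertex holds such a pile. This pile can reach any vertex that is within distance $m$ of all vertices of $G$.

Every other vertex starts a path of length $m$, so Lemma 5 applies to it with $d=1$. By (3) and a union bound, $f(\alpha)\to1$, uniformly in $G$. By (4), this proves the upper bound in (c).

### One family of trees

For an integer $\ell$ with $1\le\ell\le2\lg n$, construct a tree $T_{n,\ell}$ of order $n$ as follows. Take a vertex $h$, the *hub*, and
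$$g=\Bigl\lfloor\frac n{2(\ell+1)}\Bigr\rfloor=\Omega\Bigl(\frac n{\lg n}\Bigr)$$
disjoint paths of length $\ell$. Join one end of each path to $h$ by an edge. Attach all remaining vertices to $h$ as leaves.

The hub has degree $n-1-g\ell\ge n/2$, and every vertex is within distance $\ell+1$ of it. The $g$ paths, rooted at their free ends, are disjoint $(1,\ell)$-sites. From now on let $k=k_1^-$. Lemma 6 and (3) give, uniformly in $\ell$,
$$
f(\alpha)\le\frac{n\Phi(\alpha)}{\delta\,2^\ell}+o(1)
\qquad\text{whenever }p\ge\frac{p_k}{1-\delta}.\tag{5}
$$

**The lower bound in (c).** Take $\ell=\lfloor2\lg n\rfloor$, $\delta=1/k$ and $p=p_k/(1-\delta)$. Then $\alpha=n^{o(1)}$, so (5) gives $f(\alpha)\to0$. By (4), this completes the proof of (c). ∎

**Proof of (d).** Given $t\in[\sqrt n,U(n)]$, put $a=t/n$ and choose the integer $\ell$ with
$$2^\ell\le4n\Phi(a)<2^{\ell+1}.$$
For large $n$ we have $2\le4n\Phi(a)\le2t\le n^2$, so $1\le\ell\le2\lg n$. Let $T=T_{n,\ell}$.

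First take $\alpha=a/4$. Since $1/p_k\sim(e/2)\,U(n)/n$, for large $n$ we have
$$\frac1p\le1+\frac{U(n)}{4n}\le\frac1{2p_k}.$$
Thus (5) applies with $\delta=1/2$. As $n\Phi(\alpha)\le n\Phi(a)/4<2^\ell/8$, it gives $f(\alpha)\le1/4+o(1)$. Hence $\tau(T)\ge t/4$.

Now take $\alpha=64a$. The neighbours of the hub can send it $H=\sum_{x\sim h}\lfloor Z(x)/2\rfloor$ pebbles. This variable has mean
$$\mu=\deg(h)\,\Phi(\alpha)\ge32\,n\Phi(a)\ge2^{\ell+3}\ge16$$
and variance $\mu+\mu^2/\deg(h)$. If $H\ge2^{\ell+1}$, then every vertex is reachable. By Chebyshev's inequality,
$$
1-f(\alpha)\le\mathbb P(H<\mu/2)\le\frac4\mu+\frac4{\deg(h)}\le\frac14+\frac8n<\frac12.
$$
Hence $\tau(T)\le64t$. This completes the proofs of Theorems 2 and 1. ∎

## References

[1] A. Bekmetjev, G. Brightwell, A. Czygrinow and G. Hurlbert, Thresholds for families of multisets, with an application to graph pebbling, *Discrete Math.* 269 (2003), 21–34.

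[2] N. Bushaw and N. Kettle, Thresholds for pebbling on grids, arXiv:2309.01762.

[3] A. Czygrinow, N. Eaton, G. Hurlbert and P. M. Kayll, On pebbling threshold functions for graph sequences, *Discrete Math.* 247 (2002), 93–105.

[4] A. Czygrinow and G. Hurlbert, On the pebbling threshold of paths and the pebbling threshold spectrum, *Discrete Math.* 308 (2008), 3297–3307. See also arXiv:math/0406124.

[5] J. Fairfax-Ball, A fixed-offset transition for random stackability on paths, arXiv:2609.39633.

[6] D. Moews, The pebbling threshold spectrum and paths, arXiv:1905.13730.

[7] E. F. Moore and C. E. Shannon, Reliable circuits using less reliable relays, *J. Franklin Inst.* 262 (1956), 191–208 and 281–297.

[8] A. Wierman, J. Salzman, M. Jablonski and A. P. Godbole, An improved upper bound for the pebbling threshold of the $n$-path, *Discrete Math.* 275 (2004), 367–373.
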